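\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mx}[1]{\|#1\|_{\max}}
\newcommand{\tn}[1]{|||#1|||}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[A maximum-norm approach to Widom's theorem]{A maximum-norm approach to Widom's theorem on truncated Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a one-page proof of Widom's estimate, in the form obtained by Deift and \"Ostensson, for the difference between the inverse of a Toeplitz operator and the inverses of its truncations. The proof uses one elementary inequality twice. At the largest coefficient of a polynomial, it shows that the truncations are uniformly invertible. At an arbitrary coefficient, it is the desired estimate. All constants are explicit. The same argument also yields the hard half of Baxter's theorem for complex weights, together with its third-order refinement.
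\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction.}
Let $\Gamma$ be the unit circle, and write $f_k$ for the Fourier coefficients of $f\in L^2(\Gamma)$. Let $P_+$, $P_-$ and $P_n$ be the projections which retain the coefficients with $k\ge0$, $k<0$ and $0\le k\le n$, respectively. The ranges of $P_+$ and $P_n$ are denoted by $H_+$ and $\mathcal P_n$. A bounded function $\varphi$ on $\Gamma$ gives rise to a \textit{Toeplitz operator} and to its \textit{truncations},
\[
T(\varphi)u=P_+(\varphi u),\quad u\in H_+,\qquad\qquad T_n(\varphi)u=P_n(\varphi u),\quad u\in\mathcal P_n.
\]
In the basis $1,z,z^2,\dots$ both have matrix entries $\varphi_{j-k}$. The first main theorem of Deift and \"Ostensson \cite{DO} compares the entries of $T_n(\varphi)^{-1}$ with those of $T(\varphi)^{-1}$. Our aim is to show that this theorem has a very short proof, provided that a polynomial is measured by its largest coefficient.

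We first recall the setting. A \textit{Beurling weight} is a sequence $(\nu_k)_{k\in\mathbb Z}$ with $\nu_k=\nu_{-k}\ge1$ and $\nu_{j+k}\le\nu_j\nu_k$. The functions with
\[
\|f\|_\nu=\sum_k\nu_k|f_k|<\infty
\]
form a Banach algebra $W_\nu$. For $\nu\equiv1$ this is the Wiener algebra $W^0$, with norm $\|\cdot\|_0$. Put
\[
A(\nu)=\lim_{k\to\infty}\frac{\log\nu_k}{k}=\inf_{k\ge1}\frac{\log\nu_k}{k},\qquad
\mathcal R_\nu=\{z: e^{-A(\nu)}\le|z|\le e^{A(\nu)}\}.
\]
Gelfand's form of Wiener's lemma \cite{GRS} states that $f\in W_\nu$ is invertible in $W_\nu$ exactly when $\sum f_kz^k$ has no zero on $\mathcal R_\nu$. The symbols to be considered are those for which
\begin{equation}\label{hyp}
\varphi\in W_\nu,\qquad \varphi\ne0\ \text{ on }\mathcal R_\nu,\qquad \operatorname{wind}(\varphi,0)=0.
\end{equation}
It is standard that such a symbol has a logarithm in $W_\nu$.\footnote{The usual argument (compare \cite{DO}) runs as follows. Take a Laurent polynomial $p$ with $\|1-p/\varphi\|_\nu<1$. The logarithmic series gives $\log(p/\varphi)\in W_\nu$, so $p$ also satisfies \eqref{hyp}. Hence $p$ is a non-zero constant times a product of factors $1-\beta z^{\pm1}$ with $|\beta|<e^{-A(\nu)}$. The logarithmic series of each factor converges in $W_\nu$.}
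Its \textit{Wiener-Hopf factorization} is $\varphi=\varphi_+\varphi_-$, where $\varphi_\pm=\exp(P_\pm\log\varphi)$. The functions $\varphi_+^{\pm1}$ have no coefficients of negative index, the functions $\varphi_-^{\pm1}$ have none of positive index, and all four lie in $W_\nu$. With $f$ running over these four functions, set as in \cite{DO}
\[
\tn{\varphi}_\nu=\max_f\|f\|_\nu,\qquad \tn{\varphi}_0=\max_f\|f\|_0,\qquad
\tn{\varphi}_{0,d}=\max_f\sum_{|k|\ge d}|f_k|.
\]

The following is Theorem 0.1 of \cite{DO}, where it is attributed in essence to Widom. We have added explicit constants.

\begin{theorem}\label{main}
Assume \eqref{hyp} for some Beurling weight $\nu$. Choose $n_0\ge0$ so large that
\begin{equation}\label{n0}
\|\varphi\|_0\,\tn{\varphi}_0\,\tn{\varphi}_{0,d}\le\tfrac12\qquad\text{for all } d>n_0/2,
\end{equation}
and put $c(\varphi)=2\|\varphi\|_0\tn{\varphi}_0^3$ and $c_\nu(\varphi)=c(\varphi)\tn{\varphi}_\nu$. For every $n\ge n_0$ the truncation $T_n(\varphi)$ is invertible, and for $0\le j,k\le n$,
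\begin{equation}\label{main1}
\left|T_n(\varphi)^{-1}_{jk}-T(\varphi)^{-1}_{jk}\right|\le
c(\varphi)\min\left\{\tn{\varphi}_{0,n+1-k},\ \tn{\varphi}_{0,n+1-j}\right\}.
\end{equation}
Consequently
\begin{equation}\label{main2}
\left|T_n(\varphi)^{-1}_{jk}-T(\varphi)^{-1}_{jk}\right|\le
c_\nu(\varphi)\min\left\{e^{-(n+1-k)A(\nu)},\ e^{-(n+1-j)A(\nu)}\right\},
\end{equation}
and, if $\nu$ is non-decreasing on $\mathbb Z_+$,
\begin{equation}\label{main3}
\left|T_n(\varphi)^{-1}_{jk}-T(\varphi)^{-1}_{jk}\right|\le
c_\nu(\varphi)\min\left\{\nu_{n+1-k}^{-1},\ \nu_{n+1-j}^{-1}\right\}.
\end{equation}
\end{theorem}

The substance of the theorem is a bound on $T_n(\varphi)^{-1}$ which is uniform in $n$. Such bounds go back to Baxter \cite{Bax2} and to Gohberg and Feldman \cite{GF}. Baxter's method (see also \cite[Chapter 5]{Sim1}) closes a pair of coupled inequalities for the two parts of $\varphi u$ lying on either side of $[0,n]$. Widom's method \cite{Wid} assembles an approximate inverse from two half-line inverses and controls a remainder made of Hankel operators. The shortest earlier route to \eqref{main1} that we know (see \cite[Chapter 2]{BS}) passes through the identity
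\[
T_n(\varphi)^{-1}=P_nGP_n-P_nGQ_n(Q_nGQ_n)^{-1}Q_nGP_n,
\]
where $G=T(\varphi)^{-1}$ and $Q_n=P_+-P_n$. One proves this identity, writes $G$ as $T(\varphi^{-1})$ minus a product of Hankel operators, inverts $Q_nGQ_n$ by perturbation, and finally estimates the tails of $G$. A related formula is used in \cite[Section 5]{BW}. In \cite{DO} the operator to be inverted is the singular integral operator of a $2\times2$ Riemann-Hilbert problem.

Of the four steps just listed, our proof keeps only the tail estimate. It needs no exact or approximate formula for $T_n(\varphi)^{-1}$, no Hankel operators, no compactness and no Neumann series. They are replaced by the following remark: after reversing the order of the coefficients if necessary, the largest coefficient of $u\in\mathcal P_n$ has index at most $n/2$, and there the truncation at $n$ is hardly felt.

Several ingredients are old. Absorbing a small tail into the left-hand side is Baxter's device, and the reversal appears in \cite{Wid}. That a finite section is governed by the half-line problems at its ends is the principle behind the local theory of Kozak and Simonenko and the method of limit operators; see \cite{Lin} for the history and \cite{LS} for the localization of lower bounds. The point of the present paper is that in the maximum norm the localization amounts to choosing one index, and that the localization error is exactly the quantity to be estimated in \eqref{main1}. We have not seen the theorem proved in this way.

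The same reasoning gives the second and third results of \cite{DO}, which are Theorems 0.2 and 5.3 there. For a complex weight $w$ on $\Gamma$, let $\Phi_n=z^n+\cdots$ denote a monic polynomial with $P_{n-1}(w\Phi_n)=0$.

\begin{theorem}\label{baxter}
Let $w$ satisfy \eqref{hyp}. There is an $N$ such that $\Phi_n$ exists and is unique for $n>N$, and
\begin{equation}\label{bax1}
\sum_{n>N}\nu_n|\Phi_n(0)|<\infty.
\end{equation}
If $\nu$ is non-decreasing on $\mathbb Z_+$, and $w$ is scaled so that $(\log w)_0=0$, then
\begin{equation}\label{bax2}
\sum_{n>N}\nu_n^3\left|\Phi_n(0)-(w_+/w_-)_{-n}\right|<\infty.
\end{equation}
\end{theorem}

For $w>0$ and $A(\nu)=0$, \eqref{bax1} is the hard half of Baxter's theorem \cite{Bax1}. See \cite{GM,Sim2} for related results on positive weights. The fourth result of \cite{DO} concerns weights which need not lie in the Wiener algebra, and is not treated here.

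Sections \ref{halfline} and \ref{largest} contain the whole proof of Theorem \ref{main}. Theorem \ref{baxter} is proved in Section \ref{baxsec}, and Section \ref{example} tests the estimates on an example.

\section{The half-line inverse applied to polynomials.}\label{halfline}
Abbreviate $M=\tn{\varphi}_0$, $\tau_d=\tn{\varphi}_{0,d}$, $a=\varphi_+^{-1}$, $b=\varphi_-^{-1}$ and $T_n=T_n(\varphi)$. We use the norm
\[
\mx{f}=\sup_k|f_k|,\qquad\text{for which}\quad \mx{gf}\le\|g\|_0\mx{f}.
\]
One has $T(fg)=T(f)T(g)$ if $f$ has no coefficients of positive index, or if $g$ has none of negative index. So $T(\varphi)=T(\varphi_-)T(\varphi_+)$, and its inverse is given by Krein's formula
\begin{equation}\label{krein}
G=T(\varphi)^{-1}=T(a)T(b),\qquad G_{jl}=\sum_{m=0}^{j}a_{j-m}\,b_{m-l}.
\end{equation}
In particular $\mx{Gf}\le M^2\mx{f}$.

\begin{lemma}\label{key}
For $u\in\mathcal P_n$ and $0\le j\le n$,
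\begin{equation}\label{basic}
\left|u_j-(GT_nu)_j\right|\le M\,\|\varphi\|_0\,\tau_{n+1-j}\,\mx{u}.
\end{equation}
\end{lemma}

\begin{proof}
Applying $G$ to $T(\varphi)u=T_nu+\sum_{l>n}(\varphi u)_l\,z^l$ gives
\begin{equation}\label{identity}
u_j-(GT_nu)_j=\sum_{l>n}G_{jl}\,(\varphi u)_l.
\end{equation}
Here $|(\varphi u)_l|\le\|\varphi\|_0\mx{u}$, and by \eqref{krein}
\begin{equation}\label{tail}
\sum_{l>n}|G_{jl}|\le\sum_{m=0}^j|a_{j-m}|\sum_{l>n}|b_{m-l}|\le M\,\tau_{n+1-j},
\end{equation}
because $l-m\ge n+1-j$ in every term.
\end{proof}

The lemma applies equally to the reflected symbol $\wt\varphi(z)=\varphi(1/z)$, with plus factor $\varphi_-(1/z)$ and minus factor $\varphi_+(1/z)$, since the normalization of the factors was never used. The numbers $M$, $\tau_d$ and $\|\varphi\|_0$ stay the same. Passing from $\varphi$ to $\wt\varphi$ transposes $T_n$ and $G$. Moreover, if $(Ju)_j=u_{n-j}$ denotes reversal, then
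\begin{equation}\label{flip}
T_n(\wt\varphi)\,Ju=J\,T_n(\varphi)u,\qquad u\in\mathcal P_n,
\end{equation}
as $\wt\varphi_{j-k}=\varphi_{(n-j)-(n-k)}$.

\section{The estimate at the largest coefficient.}\label{largest}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\tau_d\to0$, an $n_0$ satisfying \eqref{n0} exists. Let $n\ge n_0$ and $u\in\mathcal P_n$, and choose $j\in[0,n]$ with $|u_j|=\mx{u}$. If $j\le n/2$, then \eqref{basic} and \eqref{n0} give
\[
\mx{u}\le M^2\mx{T_nu}+\tfrac12\mx{u}.
\]
If $j>n/2$, we argue with $\wt\varphi$, $Ju$ and $n-j$ instead, and by \eqref{flip} we reach the same inequality. Hence
\begin{equation}\label{stable}
\mx{u}\le2M^2\mx{T_nu},\qquad u\in\mathcal P_n.
\end{equation}
Thus the square matrix $T_n$ is injective, and therefore invertible.

Now take $u=T_n^{-1}z^k$. Then $\mx{u}\le2M^2$ by \eqref{stable}, and for any $j\in[0,n]$ inequality \eqref{basic} gives
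\[
\left|(T_n^{-1})_{jk}-G_{jk}\right|\le2M^3\|\varphi\|_0\,\tau_{n+1-j}.
\]
The same estimate for $\wt\varphi$, that is, for the transposed matrices, gives the bound with $\tau_{n+1-k}$. This proves \eqref{main1}.

Finally, $\tau_d\le\tn{\varphi}_\nu/\inf_{l\ge d}\nu_l$. The infimum is at least $e^{dA(\nu)}$, and it equals $\nu_d$ when $\nu$ is non-decreasing on $\mathbb Z_+$. This proves \eqref{main2} and \eqref{main3}.
\end{proof}

\textit{Remark.} One more use of \eqref{identity} turns the minimum in \eqref{main1} into a product. Let $u=T_n^{-1}z^k$ and $v=u-Gz^k$. Then $\mx{v}\le(c(\varphi)+M)\,\tau_{n+1-k}$, by \eqref{main1} for the indices up to $n$ and by the transpose of \eqref{tail} for the others. For $l>n$ we have $(\varphi u)_l=(\varphi v)_l$, because $T(\varphi)Gz^k=z^k$. So \eqref{identity} and \eqref{tail} give
\begin{equation}\label{product}
\left|(T_n^{-1})_{jk}-G_{jk}\right|\le M\|\varphi\|_0\,(c(\varphi)+M)\;\tau_{n+1-j}\,\tau_{n+1-k}.
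\end{equation}

\section{Baxter's theorem by majorants.}\label{baxsec}
For Theorem \ref{baxter} we repeat the argument without taking the maximum. Put $f^\sharp=\sum|f_k|z^k$, and write $f\prec g$ if $|f_k|\le g_k$ for all $k\in\mathbb Z$. Such relations may be added and multiplied. The next lemma expresses off-diagonal decay of $T_n^{-1}$, uniformly in $n$. For an approach to finite sections through the decay of inverse matrices, based on non-commutative versions of Wiener's lemma, see \cite{GRzS}.

\begin{lemma}\label{majorant}
Assume \eqref{hyp}. There exist $N$ and $s\in W_\nu$, with non-negative coefficients, such that
\[
u\prec s\,(T_nu)^\sharp\qquad\text{for all } n\ge N,\ u\in\mathcal P_n.
\]
\end{lemma}

\begin{proof}
Let $h=a^\sharp b^\sharp\in W_\nu$, so that $|G_{jl}|\le h_{j-l}$ by \eqref{krein}. Choose $N$ so large that
\[
q=\varphi^\sharp\sum_{|m|>N/2}h_mz^m\qquad\text{satisfies}\qquad\|q\|_\nu<1.
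\]
Let $n\ge N$ and $f=T_nu$. For $0\le j\le n/2$, every term on the right of \eqref{identity} has $l-j>N/2$, and therefore
\[
|u_j|\le(hf^\sharp)_j+(qu^\sharp)_j.
\]
Reflection replaces $u,f,h,q$ by $Ju$, $Jf$, $h(1/z)$, $q(1/z)$, so the same inequality holds for $n/2<j\le n$. For all other $j$ it is trivial. Thus $u^\sharp\prec hf^\sharp+qu^\sharp$, and by iteration
\[
u^\sharp\prec(1+q+\dots+q^{m-1})\,hf^\sharp+q^mu^\sharp.
\]
Letting $m\to\infty$ proves the lemma with $s=h/(1-q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{baxter}]
Apply Lemma \ref{majorant} to $w$, and let $n>N$. The condition on $\Phi_n=z^n+u$, $u\in\mathcal P_{n-1}$, is $T_{n-1}(w)u=-P_{n-1}(z^nw)$. By the lemma $T_{n-1}(w)$ is injective, so there is exactly one solution, and
\begin{equation}\label{Phi}
\Phi_n\prec z^n\,t,\qquad\text{where } t=1+sw^\sharp\in W_\nu.
\end{equation}
In particular $|\Phi_n(0)|\le t_{-n}$, which proves \eqref{bax1}.

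For \eqref{bax2} we use, as in \cite{DO}, one iteration of an equation of Geronimo and Case \cite{GC}, which we derive directly. Now $w_+(0)=w_-(\infty)=1$. Put $\rho=w_+/w_-$ and $r=1/\rho$, and let $Q$ be the projection onto the indices $\ge n$. By orthogonality,
\[
w\Phi_n=w_+X+w_-Y,\qquad X=w_+^{-1}Q(w\Phi_n),\quad Y=w_-^{-1}P_-(w\Phi_n).
\]
Here $X=QX$ and $Y=P_-Y$. Division by $w_-$ and by $w_+$ gives
\[
w_+\Phi_n=\rho X+Y,\qquad w_-\Phi_n=X+rY.
\]
The first equation shows that $Y=-P_-(\rho X)$ and $\Phi_n(0)=(\rho X)_0$. Since $Q(w_-\Phi_n)=z^n$, the second shows that $X=z^n+Q\big(rP_-(\rho X)\big)$. Therefore
\begin{equation}\label{born}
\Phi_n(0)-\rho_{-n}=\sum_{l\ge n}\ \sum_{m\ge1}\ \sum_{p\ge n}\rho_{-l}\;r_{l+m}\;\rho_{-m-p}\;X_p.
\end{equation}
By \eqref{Phi} we have $X\prec z^nx$, where $x=(w_+^{-1})^\sharp w^\sharp t\in W^0$ does not depend on $n$. Write $f^{[\nu]}=\sum\nu_k|f_k|z^k$. The indices $-l$, $l+m$ and $-m-p$ in \eqref{born} all have modulus at least $n$, so the monotonicity of $\nu$ gives
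\[
\nu_n^3\,|\Phi_n(0)-\rho_{-n}|\le\big(\rho^{[\nu]}\,r^{[\nu]}\,\rho^{[\nu]}\,x\big)_{-n}.
\]
The sum over $n$ of the right-hand side is at most $\|\rho\|_\nu^2\,\|r\|_\nu\,\|x\|_0<\infty$.
\end{proof}

\section{An example.}\label{example}
Let $\varphi(z)=(1-\mu z)(1-\mu/z)$ with $0<\mu<1$. Up to a constant factor this is the weight of Example 1 in \cite{DO}. Here $\tau_d=\mu^d/(1-\mu)$, and \eqref{krein} gives
\[
G_{n+1,k}=\mu^{n+1-k}\,\frac{1-\mu^{2k+2}}{1-\mu^2},\qquad 0\le k\le n.
\]
The coefficients of $v=T_n^{-1}z^k-Gz^k$ satisfy $(1+\mu^2)v_j=\mu(v_{j-1}+v_{j+1})$ for $0\le j\le n$, with $v_{-1}=0$ and $v_{n+1}=-G_{n+1,k}$. Hence $v_j$ is a constant multiple of $\mu^{-j-1}-\mu^{j+1}$ in this range, and
\[
(T_n^{-1})_{jk}-G_{jk}=-\mu^{n+1-j}\,\mu^{n+1-k}\;
\frac{(1-\mu^{2j+2})(1-\mu^{2k+2})}{(1-\mu^2)(1-\mu^{2n+4})}.
\]
The last fraction lies between two positive constants depending only on $\mu$. So for this symbol \eqref{product} has the correct order at every entry, and \eqref{main1} has the correct order along the last row and the last column.

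\end{document}
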